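\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

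\title{The rough local $Tb$ theorem as a perturbation of the $T1$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local $Tb$ theorem of Hyt\"onen and Nazarov: a Calder\'on--Zygmund operator $T$ is bounded on $L^2(\R^d)$ if each dyadic cube carries two non-degenerate $L^p$ test functions, $p>1$, whose images under the maximal truncations $T_{\#}$ and $(T^*)_{\#}$ are uniformly bounded in measure. The same argument recovers their solution of the buffered form of Hofmann's problem for all exponents. We cut $T$ into pieces on which the averages of the test functions are almost constant, and we bound each piece by the classical $T1$ theorem and absorption. No adapted martingale differences and no earlier $Tb$ theorem are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

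The $T1$ theorem of David and Journ\'e \cite{DJ} decides whether a singular integral operator
\begin{equation*}
  Tf(x)=\int_{\R^d}K(x,y)f(y)\ud y
\end{equation*}
is bounded on $L^2$ by looking at how $T$ and $T^*$ act on the constant function. In the $Tb$ theorems of McIntosh and Meyer \cite{McMe} and of David, Journ\'e and Semmes \cite{DJS}, the constant is replaced by a bounded function with non-degenerate averages. Christ \cite{Christ} then allowed a different pair of bounded test functions $b^1_Q,b^2_Q$ on each cube $Q$. His \emph{local} theorem was carried over to non-doubling measures by Nazarov, Treil and Volberg \cite{NTV:Duke}.

Unbounded test functions entered with the work of Auscher, Hofmann, Muscalu, Tao and Thiele \cite{AHMTT}. For perfect dyadic operators and any $p,q\in(1,\infty)$, they needed only scale-invariant bounds for
\begin{equation}\label{eq:Hofmann}
  b^1_Q\in L^p(Q),\qquad b^2_Q\in L^q(Q),\qquad Tb^1_Q\in L^{q'}(Q),\qquad T^*b^2_Q\in L^{p'}(Q).
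\end{equation}
Hofmann \cite{Hof:Escorial} asked whether this remains true for standard kernels. The range $1/p+1/q\leq 1$ was treated in \cite{Hof:proof,AY,AR}. Hyt\"onen and Nazarov \cite{HN} reached all exponents, at the price of a \emph{buffer}: the last two conditions in \eqref{eq:Hofmann} are imposed on $2Q$. They derived this from their main theorem, in which the test functions lie in any $L^p$ with $p>1$, and $T_{\#}b^1_Q$ and $(T^*)_{\#}b^2_Q$ need only be bounded in measure on $Q$.

The proof in \cite{HN} modifies both the test functions and the operator, the latter by the suppression technique of \cite{NTV:Vit}. It establishes an auxiliary $Tb$ theorem by a bilinear expansion in $b$-adapted martingale differences, uses it to produce a third system of test functions, applies it a second time, and ends with the $T1$ theorem. Later work has aimed at more general measures. Martikainen, Mourgoglou and Tolsa \cite{MMT}, following \cite{MMV}, treat antisymmetric kernels by means of the big pieces $Tb$ theorem of \cite{NTV:Vit}; they also remove the buffer for a further range of exponents. Merlo, Mourgoglou and Puliatti \cite{MMP} treat general kernels on metric spaces, with testing on balls, using random dyadic systems and two-measure estimates for suppressed operators.

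Here we prove both theorems of \cite{HN}, under the original hypotheses, directly from the $T1$ theorem. The starting point is that a $Tb$ theorem is easy when $b$ is within a small $\eps$ of the constant $1$. Indeed, since $T1=Tb+T(1-b)$, and likewise for $T^*$, the $T1$ theorem gives
\begin{equation*}
  \Norm{T}{2\to2}\leq C+C\eps\Norm{T}{2\to2},
\end{equation*}
and the last term can be absorbed. A rough test function is far from constant. However, its dyadic averages form a martingale, which after stopping is bounded and so has finite quadratic variation. The dyadic cubes can therefore be grouped into trees on which this variation is at most $\eps^2$. To a tree with top cube $F$ and bottom cubes $P$ we attach the operator
\begin{equation*}
  1_FT1_F-\sum_P 1_PT1_P.
\end{equation*}
Up to a harmless error, this operator sees $b$ only through its averages over the cubes $P$, so the easy argument applies to it. Each tree uses up a fixed amount of quadratic variation, and hence the contributions of the trees to $T1_Q$ can be summed. Besides the $T1$ theorem, we need only the maximal theorem, Schur's test and the orthogonality of ordinary martingale differences.

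Several ingredients are borrowed. The stopping time of Section~\ref{sec:select} is the usual one in this subject \cite{Christ,NTV:Duke,AHMTT,Hof:proof}. The use of Hardy's inequality follows \cite{Hof:proof,AR}, and the Cotlar-type estimate for buffered systems is that of \cite[Lemma~3.2]{HN}. Splitting a Carleson sequence into trees of small size is the extrapolation method of Lewis and Murray \cite{LM}; see \cite{AHLT,AHMTT,Garnett}. The passage from small perturbations to the general case by stopping times has a well-known model in the theory of the Cauchy integral and of corona decompositions \cite{Calderon,David,DS}. The Lipschitz cut-off in Lemma~\ref{lem:T1cut} is a relative of suppression, although it serves only to meet the smoothness hypothesis of the $T1$ theorem. What appears to be new is Proposition~\ref{prop:perturb}, where absorption on a single tree replaces the whole adapted martingale analysis.

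Section~\ref{sec:outline} states the two theorems and deduces them from three auxiliary results, which are proved in Sections~\ref{sec:prep}, \ref{sec:select} and \ref{sec:perturb}.

\section{Technical outline}\label{sec:outline}

We call $K$ a \emph{standard kernel} if, for some $\alpha\in(0,1]$ and some constant $C_K$,
\begin{equation}\label{eq:CZK}
  \abs{K(x,y)}\leq\frac{C_K}{\abs{x-y}^d},\qquad
  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\leq C_K\frac{\abs{x-x'}^\alpha}{\abs{x-y}^{d+\alpha}}
\end{equation}
whenever $\abs{x-x'}<\frac12\abs{x-y}$. As in \cite{HN}, the kernel is also taken to be bounded, so that $Tf(x)=\int K(x,y)f(y)\ud y$ converges for $f\in L^1$. No constant will depend on $\Norm{K}{\infty}$. The operator $T^*$ has the kernel $K(y,x)$, and
\begin{equation*}
  T_{\#}f(x):=\sup_{t>0}\Babs{\int_{\abs{x-y}>t}K(x,y)f(y)\ud y}.
\end{equation*}
We write $\ave{f}_R:=\fint_Rf$ and $\Delta_Rf:=\sum_{R'}(\ave{f}_{R'}-\ave{f}_R)1_{R'}$, where $R'$ runs over the children of the dyadic cube $R$.

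\begin{definition}[Accretive system \cite{HN}]
Let $p\in(1,\infty)$ and $u\in(0,\infty)$. Functions $b_Q$, one for each dyadic cube $Q$, form a \emph{$(p,u)$-accretive system} for an operator $S$ if $b_Q$ vanishes outside $Q$ and, uniformly in $Q$,
\begin{equation*}
  \fint_Qb_Q=1,\qquad\fint_Q\abs{b_Q}^p\leq C,\qquad\fint_Q\abs{Sb_Q}^u\leq C.
\end{equation*}
The system is \emph{buffered} if the last average can be taken over $2Q$. For $u=0$, the last condition is replaced by the following one, which by Chebyshev's inequality is the weakest of all: to each $\eta>0$ corresponds a $\lambda$ such that
\begin{equation}\label{eq:L0}
  \abs{\{x\in Q:\abs{Sb_Q(x)}>\lambda\}}<\eta\abs{Q}\qquad\text{for all }Q.
\end{equation}
\end{definition}

From now on, the constants $C$ and those implicit in $\lesssim$ depend only on $d$, $\alpha$, $C_K$, the exponents, and the bounds in this definition. The results to be proved are Theorems~2.10 and~2.13 of \cite{HN}.

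\begin{theorem}\label{thm:Hofmann}
Let $p,q\in(1,\infty)$. If $T$ has a buffered $(p,q')$-accretive system $b^1_Q$ and $T^*$ has a buffered $(q,p')$-accretive system $b^2_Q$, then $\Norm{T}{2\to2}\lesssim1$.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Let $p\in(1,\infty)$ and $u\in[0,\infty)$. If $T_{\#}$ and $(T^*)_{\#}$ have $(p,u)$-accretive systems $b^1_Q$ and $b^2_Q$, respectively, then $\Norm{T}{2\to2}\lesssim1$.
\end{theorem}

We quote the $T1$ theorem in its local form; see \cite{DJ}, and for this formulation \cite[Section~3]{Hof:proof}, \cite[Theorem~1.5]{Hof:Escorial} or \cite[Theorem~1.1]{LaMe}. It is often stated with all cubes in place of the dyadic ones. Remark~\ref{rem:dyadic} shows that this makes no difference.

\begin{theorem}[David--Journ\'e]\label{thm:T1}
There is $c_0=c_0(d,\alpha)\geq1$ such that every operator $U$ with a bounded standard kernel of constant $C_U$ satisfies
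\begin{equation*}
  \Norm{U}{2\to2}\leq c_0\Big(C_U+\sup_{Q\ \mathrm{dyadic}}\fint_Q\big(\abs{U1_Q}+\abs{U^*1_Q}\big)\Big).
\end{equation*}
\end{theorem}

We also use Hardy's inequality, proved in Lemma~\ref{lem:Hardy}: for every cube $Q$ and $t\in(1,\infty)$,
\begin{equation}\label{eq:Hardy}
  \Norm{1_QT(1_{Q^c}f)}{t}+\Norm{1_{Q^c}T(1_Qf)}{t}\leq C_{d,t}\,C_K\Norm{f}{t}.
\end{equation}

Theorems~\ref{thm:Hofmann} and \ref{thm:main} will be proved together. Put $r:=\min\{p,q\}$ in the first case and $r:=p$ in the second. Fix $B\geq1$ with $\Norm{b^i_Q}{r}\leq B\abs{Q}^{1/r}$ for $i=1,2$ and all $Q$, and let
\begin{equation*}
  \sigma:=\tfrac12(2B)^{-r'}.
\end{equation*}
The testing conditions enter only through the next lemma.

\begin{lemma}\label{lem:exceptional}
Under the hypotheses of either theorem, there are a number $\Lambda\lesssim1$ and sets $E_Q\subseteq Q$ with $\abs{E_Q}\leq\sigma\abs{Q}$ such that $b=b^1_Q$ satisfies
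\begin{equation}\label{eq:regular}
  \Big(\fint_R\abs{b}^r\Big)^{1/r}+\fint_R\abs{T(1_{R^c}b)}\leq\Lambda
\end{equation}
for every dyadic $R\subseteq Q$ that is not contained in $E_Q$. The same holds for $T^*$ and $b^2_Q$, with other sets $E_Q$.
\end{lemma}

\begin{definition}[Good cube]
Let $b\in L^r$ have compact support. A cube $R$ is \emph{good} for $(T,b)$ if $\abs{\ave{b}_R}\geq\frac12$ and \eqref{eq:regular} holds.
\end{definition}

A standard stopping time provides every cube with a test function for which it is good, and these functions vary little from a cube to its children.

\begin{proposition}\label{prop:select}
Let $Q_0$ be a dyadic cube. For each dyadic $R\subseteq Q_0$ one can choose $\beta^1_R$ among the functions $b^1_Q$ so that $R$ is good for $(T,\beta^1_R)$, and so that the numbers
\begin{equation*}
  \gamma^1_R:=\begin{cases}\fint_R\abs{\Delta_R\beta^1_R}^2 & \text{if $\beta^1_{R'}=\beta^1_R$ for all children $R'$ of $R$},\\ 1 & \text{otherwise}\end{cases}
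\end{equation*}
satisfy $\sum_{R\subseteq Q_0}\gamma^1_R\abs{R}\lesssim\abs{Q_0}$. In the same way, $T^*$ and $b^2_Q$ give rise to $\beta^2_R$ and $\gamma^2_R$.
\end{proposition}

Now let $\cP$ be a finite partition of a dyadic cube $F$ into dyadic cubes. Its \emph{tree} $\cT$ consists of the dyadic cubes $R\subseteq F$ that strictly contain a member of $\cP$. We define
\begin{equation*}
  T_{\cP}f:=1_FT(1_Ff)-\sum_{P\in\cP}1_PT(1_Pf),
\end{equation*}
and note that $(T_{\cP})^*=(T^*)_{\cP}$. The key step is the following.

\begin{proposition}[Perturbative $Tb$ theorem]\label{prop:perturb}
Let $\eps:=1/(8c_0)$. Suppose that all cubes of $\cT\cup\cP$ are good for $(T,b^1)$ and for $(T^*,b^2)$, and that
\begin{equation}\label{eq:small}
  \sum_{S\in\cT,\ S\subseteq R}\Norm{\Delta_Sb^i}{2}^2\leq\eps^2\abs{R}\qquad\text{for all }R\in\cT\text{ and }i=1,2.
\end{equation}
Then $\Norm{T_{\cP}}{2\to2}\lesssim1$.
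\end{proposition}

These three results combine as follows.

\begin{proof}[Proof of Theorems~\ref{thm:Hofmann} and \ref{thm:main}]
By Theorem~\ref{thm:T1} and symmetry, it is enough to show that $\int_{Q_0}\abs{T1_{Q_0}}\lesssim\abs{Q_0}$ for each dyadic cube $Q_0$. Let $\cD$ be the finite family of dyadic subcubes of $Q_0$ of generations $0,\ldots,n$. We take $n$ so large that the minimal cubes $R\in\cD$ have $\Norm{K}{\infty}\abs{R}\leq1$, and hence $\int_R\abs{T1_R}\leq\abs{R}$. Put $\gamma_R:=1$ for these minimal cubes, and $\gamma_R:=\gamma^1_R+\gamma^2_R$ for the other cubes of $\cD$. Proposition~\ref{prop:select} gives $\sum_{R\in\cD}\gamma_R\abs{R}\lesssim\abs{Q_0}$. It therefore suffices to find $A\lesssim1$ such that
\begin{equation}\label{eq:claim}
  \int_F\abs{T1_F}\leq A\sum_{R\in\cD,\ R\subseteq F}\gamma_R\abs{R}\qquad\text{for all }F\in\cD.
\end{equation}

We use induction on the size of $F$. Let $\cP$ consist of the maximal cubes $P\in\cD$, $P\subseteq F$, for which
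\begin{equation*}
  \sum_{R:\ P\subseteq R\subseteq F}\gamma_R>\eps^2.
\end{equation*}
The minimal cubes of $\cD$ inside $F$ satisfy this inequality, so $\cP$ is a partition of $F$ (possibly $\cP=\{F\}$). If $\cT$ is its tree, then by maximality
\begin{equation}\label{eq:twoSided}
  \sum_{R\in\cT}\gamma_R1_R\leq\eps^2<\sum_{R\in\cT\cup\cP}\gamma_R1_R\qquad\text{on }F.
\end{equation}
In particular $\gamma^i_R<1$ for $R\in\cT$. Thus $\beta^i_R=\beta^i_F$ for all $R\in\cT\cup\cP$, and $\Norm{\Delta_R\beta^i_F}{2}^2\leq\gamma_R\abs{R}$ for $R\in\cT$. Integrating the first inequality of \eqref{eq:twoSided} over a cube of $\cT$, we obtain \eqref{eq:small} for $b^i=\beta^i_F$. So Proposition~\ref{prop:perturb} applies, and
\begin{equation*}
  \int_F\abs{T1_F}\leq\int_F\abs{T_{\cP}1_F}+\sum_{P\in\cP}\int_P\abs{T1_P}\leq C\abs{F}+\sum_{P\in\cP}\int_P\abs{T1_P}.
\end{equation*}

If $P$ is minimal in $\cD$, its term is at most $\abs{P}$. Otherwise, on each child $P'$ of $P$ we write $T1_P=T1_{P'}+T1_{P\setminus P'}$, and note that $\int_{P'}\abs{T1_{P\setminus P'}}\lesssim\abs{P}$ by \eqref{eq:Hardy}. Let $\cP'$ be the family of all children in $\cD$ of the cubes of $\cP$. Using the second inequality of \eqref{eq:twoSided}, we get
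\begin{equation*}
  \int_F\abs{T1_F}\leq C_1\abs{F}+\sum_{P'\in\cP'}\int_{P'}\abs{T1_{P'}}
  \leq\frac{C_1}{\eps^2}\sum_{R\in\cT\cup\cP}\gamma_R\abs{R}+\sum_{P'\in\cP'}\int_{P'}\abs{T1_{P'}}
\end{equation*}
with $C_1\lesssim1$. The cubes $P'$ are disjoint, are smaller than $F$, and contain no cube of $\cT\cup\cP$; there are none when $F$ is minimal. Hence \eqref{eq:claim} follows by induction, with $A=C_1/\eps^2$.
\end{proof}

\section{Preparatory estimates; proof of Lemma~\ref{lem:exceptional}}\label{sec:prep}

We need Hardy's inequality in a form slightly stronger than \eqref{eq:Hardy}.

\begin{lemma}\label{lem:Hardy}
For a cube $Q$, let $\delta(x):=\dist(x,\partial Q)$ and
\begin{equation*}
  h_Q(x,y):=\begin{cases}\abs{x-y}^{-d} & \text{if }\abs{x-y}\geq\min\{\delta(x),\delta(y)\},\\ 0 & \text{otherwise}.\end{cases}
\end{equation*}
For each $t\in(1,\infty)$, the operator with kernel $h_Q$ has norm at most $C_{d,t}$ on $L^t(\R^d)$. Consequently, \eqref{eq:Hardy} holds.
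\end{lemma}

\begin{proof}
Let $0<s<1$. Since $\partial Q$ lies in $2d$ hyperplanes, the integral of $\delta^{-s}$ over any ball of radius $\varrho$ is at most $C_{d,s}\varrho^{d-s}$. If $h_Q(x,y)\neq0$, then $\abs{x-y}\geq\delta(x)/2$. Summing over dyadic annuli centred at $x$ gives
\begin{equation*}
  \int h_Q(x,y)\delta(y)^{-s}\ud y\leq C_{d,s}'\sum_{k=0}^\infty(2^k\delta(x))^{-s}=C_{d,s}''\,\delta(x)^{-s}.
\end{equation*}
As $h_Q$ is symmetric, the cases $s=1/t$ and $s=1/t'$ are the two conditions of Schur's test with the weight $\delta^{-1/(tt')}$. Finally, if exactly one of $x,y$ lies in $Q$, then $\abs{x-y}\geq\delta(x)$, and so $\abs{K(x,y)}\leq C_Kh_Q(x,y)$.
\end{proof}

\begin{remark}\label{rem:dyadic}
In Theorem~\ref{thm:T1}, the dyadic cubes control all cubes. Up to a null set, any cube $Q$ is the disjoint union of the maximal dyadic cubes $W\subseteq Q$, and $O(2^{k(d-1)})$ of these have side length about $2^{-k}\ell(Q)$. By H\"older's inequality and \eqref{eq:Hardy} with $t=2d$,
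\begin{equation*}
  \int_Q\abs{U1_Q}-\sum_W\int_W\abs{U1_W}\leq\sum_W\int_W\abs{U1_{Q\setminus W}}
  \leq C_dC_U\sum_W\abs{W}^{1/t'}\abs{Q}^{1/t}\leq C_d'C_U\abs{Q}\sum_{k=0}^\infty2^{-k/2}.
\end{equation*}
\end{remark}

Let $M$ be the uncentred maximal operator over cubes, and let $M_pf:=(M\abs{f}^p)^{1/p}\geq Mf$. We use the following consequence of \eqref{eq:CZK}: for $x,z\in R$ and $y\notin2R$,
\begin{equation}\label{eq:smooth}
  \abs{K(x,y)-K(z,y)}+\abs{K(y,x)-K(y,z)}\lesssim\frac{\ell(R)^\alpha}{\abs{z-y}^{d+\alpha}}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
By symmetry we consider only $b=b^1_Q$. Let $R\subseteq Q$ be dyadic, let $z\in R$, and put $a:=T(1_{(2R)^c}b)(z)$. By \eqref{eq:smooth} and \eqref{eq:Hardy}, respectively,
\begin{equation}\label{eq:osc}
  \sup_R\abs{T(1_{(2R)^c}b)-a}\lesssim Mb(z),\qquad
  \fint_R\abs{T(1_{2R\setminus R}b)}\lesssim\Big(\fint_{2R}\abs{b}^p\Big)^{1/p}\leq M_pb(z).
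\end{equation}
Since $r\leq p$, the left side of \eqref{eq:regular} is thus at most $\abs{a}+CM_pb(z)$.

In the setting of Theorem~\ref{thm:main}, we compare $a$ with the truncation of $Tb(z)$ at radius $\ell(R)/2$. The difference is an integral over a subset of $2R$ on which $\abs{K(z,y)}\lesssim\abs{R}^{-1}$. Hence
\begin{equation*}
  \abs{a}\lesssim T_{\#}b(z)+M_pb(z)=:\Psi(z).
\end{equation*}
In the setting of Theorem~\ref{thm:Hofmann}, we average the first bound in \eqref{eq:osc} against $b^2_R$ and use H\"older's inequality:
\begin{equation*}
\begin{split}
  \abs{a}&\lesssim\Babs{\fint_RT(1_{(2R)^c}b)\,b^2_R}+Mb(z)
  =\frac{1}{\abs{R}}\Babs{\int_RTb\cdot b^2_R-\int_{2R}b\cdot T^*b^2_R}+Mb(z)\\
  &\lesssim M_{q'}(1_QTb)(z)+M_pb(z)=:\Psi(z).
\end{split}
\end{equation*}

In both cases, the left side of \eqref{eq:regular} is at most $C\inf_R\Psi$. By the weak $(1,1)$ bound for $M$, together with \eqref{eq:L0} in the first case, there is $\lambda\lesssim1$ such that $E_Q:=\{z\in Q:\Psi(z)>\lambda\}$ has measure at most $\sigma\abs{Q}$. We take $\Lambda:=C\lambda$.
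\end{proof}

\section{Selected test functions; proof of Proposition~\ref{prop:select}}\label{sec:select}

The two systems are treated separately and in the same way, so we omit the superscript.

\subsection{The stopping cubes}
Given a dyadic cube $Q$, let $\cS(Q)$ consist of the maximal dyadic $P\subseteq Q$ such that $\abs{\ave{b_Q}_P}<\frac12$ or $P\subseteq E_Q$. The cube $Q$ itself has neither property. By Lemma~\ref{lem:exceptional}, every dyadic $R\subseteq Q$ that lies in no cube of $\cS(Q)$ is good for $(T,b_Q)$.

Let $G_Q:=Q\setminus\bigcup\cS(Q)$. The stopping cubes with $\abs{\ave{b_Q}_P}<\frac12$ cover $Q\setminus(G_Q\cup E_Q)$, so
\begin{equation*}
  \abs{Q}=\int_Qb_Q\leq\frac12\abs{Q}+\int_{G_Q\cup E_Q}\abs{b_Q}\leq\frac12\abs{Q}+B\abs{Q}^{1/r}\abs{G_Q\cup E_Q}^{1/r'}.
\end{equation*}
Thus $\abs{G_Q\cup E_Q}\geq2\sigma\abs{Q}$, and therefore $\abs{G_Q}\geq\sigma\abs{Q}$.

Let $\cQ$ be the smallest family that contains $Q_0$ and includes $\cS(Q)$ whenever it contains $Q$. The sets $G_Q$, $Q\in\cQ$, are disjoint, whence
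\begin{equation}\label{eq:packing}
  \sum_{Q\in\cQ}\abs{Q}\leq\sigma^{-1}\abs{Q_0}.
\end{equation}
For dyadic $R\subseteq Q_0$, let $R^a$ be the smallest cube of $\cQ$ containing $R$, and choose $\beta_R:=b_{R^a}$. Then $R$ is good for $(T,\beta_R)$.

\subsection{The quadratic variation}
Fix $Q\in\cQ$. Let $g$ equal $b_Q$ on $G_Q$, equal $\ave{b_Q}_P$ on each $P\in\cS(Q)$, and vanish outside $Q$. The parent of such a $P$ is good for $(T,b_Q)$, and so is every dyadic subcube of $Q$ that meets $G_Q$. By \eqref{eq:regular} and Lebesgue's differentiation theorem, $\abs{g}\leq2^d\Lambda$ almost everywhere. If $R^a=Q$, then $\Delta_Rb_Q=\Delta_Rg$. Hence, by orthogonality,
\begin{equation*}
  \sum_{R:\ R^a=Q}\Norm{\Delta_R\beta_R}{2}^2\leq\Norm{g}{2}^2\leq4^d\Lambda^2\abs{Q}.
\end{equation*}
Moreover, $\beta_{R'}\neq\beta_R$ for a child $R'$ of $R$ only if $R'\in\cQ$. Together with \eqref{eq:packing}, this gives
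\begin{equation*}
  \sum_{R\subseteq Q_0}\gamma_R\abs{R}\leq(4^d\Lambda^2+2^d)\sum_{Q\in\cQ}\abs{Q}\lesssim\abs{Q_0},
\end{equation*}
which proves Proposition~\ref{prop:select}.

\section{The perturbative $Tb$ theorem; proof of Proposition~\ref{prop:perturb}}\label{sec:perturb}

Let $N:=\Norm{T_{\cP}}{2\to2}$. This is finite, since the kernel of $T_{\cP}$ is bounded and supported in $F\times F$. We may assume that $\cT\neq\varnothing$, as otherwise $T_{\cP}=0$.

\subsection{Testing on the tree}
The kernel of $T_{\cP}$ jumps across the faces of the cubes, but the $T1$ theorem survives this.

\begin{lemma}\label{lem:T1cut}
We have
\begin{equation*}
  N\leq C+c_0\max_{R\in\cT}\fint_R\big(\abs{T_{\cP}1_R}+\abs{T_{\cP}^*1_R}\big).
\end{equation*}
\end{lemma}

\begin{proof}
For a cube $Q$, put
\begin{equation*}
  m_Q(x,y):=\min\{\abs{x-y},\dist(x,Q^c),\dist(y,Q^c)\}.
\end{equation*}
This function is symmetric, is $1$-Lipschitz in each variable, and vanishes outside $Q\times Q$. Let $m:=m_F-\sum_{P\in\cP}m_P$. For a fixed $y$, only the cube $P\ni y$ can contribute, and $m_P\leq m_F$. So $0\leq m(x,y)\leq\abs{x-y}$, and $m$ is $2$-Lipschitz in each variable. The symmetric function $\theta(x,y):=m(x,y)/\abs{x-y}$ therefore satisfies
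\begin{equation*}
  0\leq\theta\leq1,\qquad\abs{\theta(x,y)-\theta(x',y)}\leq3\frac{\abs{x-x'}}{\abs{x-y}}.
\end{equation*}
It follows that $K\theta$ is a bounded standard kernel with constant at most $7C_K$. Let $U$ be the corresponding operator.

We have $T_{\cP}-U=H_F-\sum_{P\in\cP}H_P$, where $H_Q$ has the kernel
\begin{equation*}
  K(x,y)\Big(1_Q(x)1_Q(y)-\frac{m_Q(x,y)}{\abs{x-y}}\Big).
\end{equation*}
The modulus of this kernel is at most $C_K1_Q(x)1_Q(y)h_Q(x,y)$. Since the cubes $P$ are disjoint, Lemma~\ref{lem:Hardy} gives
\begin{equation*}
  \Norm{T_{\cP}-U}{2\to2}\leq\Norm{H_F}{2\to2}+\max_{P\in\cP}\Norm{H_P}{2\to2}\lesssim1.
\end{equation*}
Thus, replacing $U$ by $T_{\cP}$ changes both the norm and the testing averages by $O(1)$. Theorem~\ref{thm:T1} for $U$ now yields the asserted bound, but with the supremum over all dyadic $R$. The average vanishes if $R$ is disjoint from $F$ or contained in some $P\in\cP$. If $R\supseteq F$, it is at most the average for $F\in\cT$. All remaining dyadic cubes belong to $\cT$.
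\end{proof}

\subsection{Absorption}
Fix $R\in\cT$ and write $b:=b^1$. In the sums below, $P$ runs over the members of $\cP$ contained in $R$; these form a partition of $R$. By telescoping,
\begin{equation}\label{eq:split}
  \ave{b}_R1_R=1_Rb-\sum_Pd_P-e,\qquad d_P:=(b-\ave{b}_P)1_P,\qquad e:=\sum_{S\in\cT,\ S\subseteq R}\Delta_Sb.
\end{equation}
We apply $T_{\cP}$ to each of the three terms on the right.

On each $P$, we have $T_{\cP}(1_Rb)=T(1_{R\setminus P}b)=T(1_{P^c}b)-T(1_{R^c}b)$. Since $R$ and all the cubes $P$ are good,
\begin{equation*}
  \int_R\abs{T_{\cP}(1_Rb)}\leq\sum_P\int_P\abs{T(1_{P^c}b)}+\int_R\abs{T(1_{R^c}b)}\leq2\Lambda\abs{R}.
\end{equation*}

Next, $T_{\cP}d_P=1_{F\setminus P}Td_P$, where $\int d_P=0$ and $\Norm{d_P}{r}\leq2\Lambda\abs{P}^{1/r}$. We use \eqref{eq:Hardy} on $2P\setminus P$, and \eqref{eq:smooth} with the centre $c_P$ of $P$ outside $2P$:
\begin{equation*}
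\begin{split}
  \int_R\abs{T_{\cP}d_P}
  &\leq\int_{2P\setminus P}\abs{Td_P}+\int_P\abs{d_P(y)}\int_{(2P)^c}\abs{K(x,y)-K(x,c_P)}\ud x\ud y\\
  &\lesssim\abs{P}^{1/r'}\Norm{d_P}{r}+\Norm{d_P}{1}\lesssim\abs{P}.
\end{split}
\end{equation*}
The sum of these bounds over $P$ is $O(\abs{R})$.

Finally, $\Norm{e}{2}\leq\eps\abs{R}^{1/2}$ by orthogonality and \eqref{eq:small}, so that
\begin{equation*}
  \int_R\abs{T_{\cP}e}\leq\abs{R}^{1/2}N\Norm{e}{2}\leq\eps N\abs{R}.
\end{equation*}

As $\abs{\ave{b}_R}\geq\frac12$, the identity \eqref{eq:split} now gives
\begin{equation*}
  \fint_R\abs{T_{\cP}1_R}\leq C+2\eps N.
\end{equation*}
The same argument with $b^2$ gives the same bound for $T^*_{\cP}$. By Lemma~\ref{lem:T1cut},
\begin{equation*}
  N\leq C+4c_0\eps N=C+\tfrac12N,
\end{equation*}
and hence $N\lesssim1$. This proves Proposition~\ref{prop:perturb}, and with it Theorems~\ref{thm:Hofmann} and \ref{thm:main}.

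\section{Concluding remark}

The proof of Theorem~\ref{thm:main} needs \eqref{eq:L0} only for the single value $\eta=\sigma/2=\frac14(2B)^{-p'}$; a one-level condition of this kind also appears in \cite{MMP}. If $\lambda$ is a corresponding level for both systems, we may apply the theorem to $T/(C_K+\lambda)$ and obtain
\begin{equation*}
  \Norm{T}{2\to2}\leq C(d,\alpha,p,B)\,(C_K+\lambda).
\end{equation*}
The buffer in Theorem~\ref{thm:Hofmann} is used once, for the integral $\int_{2R}b\cdot T^*b^2_R$ in the proof of Lemma~\ref{lem:exceptional}. We have not removed it, nor have we addressed the non-doubling measures of \cite{MMT,MMP}.

\end{document}
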